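\documentclass[a4paper,twoside,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{A Direct Proof that Polar Orbitopes are Spectrahedra}
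\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Cartan decomposition $\fg=\fk\oplus\fp$ of a real semisimple Lie
algebra and the connected group $K$ belonging to $\fk$. Kobert showed that the
convex hull of a $K$-orbit in $\fp$ is cut out by one linear matrix inequality
for each fundamental representation of $\fg^\C$. We give a one-page proof, which
writes every supporting inequality of the orbit as a nonnegative combination of
diagonal entries of these matrix inequalities. It needs neither Kostant's
convexity theorem nor the momentum polytope nor restricted roots.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

An orthogonal representation of a compact Lie group is called \emph{polar} when
some linear subspace meets all orbits and is perpendicular to them wherever it
meets them. The convex hulls of the orbits are then called \emph{polar
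orbitopes}. The basic example comes from a Cartan decomposition
$\fg=\fk\oplus\fp$ of a real semisimple Lie algebra, with the connected group $K$
of $\fk$ acting on $\fp$. By a theorem of J.~Dadok (\cite{dad} Prop.~6), every
polar representation of a connected compact group has the same orbits as one of
these, up to a linear isomorphism and a trivial summand. A \emph{spectrahedron}
is the solution set of finitely many inequalities $A(y)\succeq0$, where $A(y)$ is
a hermitian matrix depending affinely on $y$.

R.~Sanyal, F.~Sottile and B.~Sturmfels \cite{sss} found such inequalities for the
Schur-Horn and Fan orbitopes. T.~Kobert (\cite{kob} Thm.~1.9) found them for all
$K$-orbits in $\fp$, using the fundamental representations of $\fg^\C$. A
streamlined proof, with a shorter list of representations, was given by T.~Kobert
and C.~Scheiderer (\cite{ks} Thm.~4.4). Both proofs have three stages. They pass
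to a maximal abelian subspace of $\fp$ by one inclusion of B.~Kostant's convexity
theorem (\cite{kos} Thm.~8.2). They describe the resulting polytope by a second
result of Kostant (\cite{kos} Lem.~3.3). Finally they match the linear forms in
this description with highest weights, which takes a comparison of the restricted
and the complex root system (\cite{ks} Lem.~2.9).

In section \ref{secSpec} we prove Kobert's theorem (Theorem \ref{thmMain})
without any of these stages. We choose the Cartan subalgebra to fit a given
supporting hyperplane. The normal vector of the hyperplane is then a nonnegative
combination of fundamental weights, and each of these is a diagonal matrix entry
of its representation on the whole Lie algebra. A diagonal entry of a hermitian
matrix is at most its largest eigenvalue, and the theorem follows.

The ingredients are classical, and our contribution is to combine them in this
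way. Maximizing a linear function on an orbit to obtain commuting elements is
G.~Hunt's argument \cite{hun}, and the Hessian of such a function is well known
(see \cite{dkv}). The matrix entry of a highest weight vector is the momentum map
of the projective embedding of a coadjoint orbit. V.~Kac and D.~Peterson \cite{kp}
and F.~Ziegler \cite{zie} used this embedding to prove convexity theorems. The
idea of comparing orbits through largest eigenvalues in finite dimensional
representations goes back to Kostant (\cite{kos} Thm.~3.1).

Section \ref{secCompl} is not needed for the main theorem. There we deduce the
shorter list of \cite{ks} and treat disconnected groups.


\section{Spectrahedral description}\label{secSpec}

Let $\fg=\fk\oplus\fp$ be a Cartan decomposition of a real semisimple Lie
algebra, so $[\fk,\fp]\subseteq\fp$ and $[\fp,\fp]\subseteq\fk$. The Killing form
$B$ of $\fg^\C$ is negative definite on $\fk$ and positive definite on $\fp$, and
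$\fu=\fk\oplus i\fp$ is a compact real form of $\fg^\C$. Only the adjoint action
of $K$ matters, so we take $K\subseteq\Aut(\fg)$ to be the compact connected group
generated by all $e^{\ad u}$ with $u\in\fk$. For $x\in\fp$ put $\cO_x=\conv(Kx)$.
We use three textbook facts (\cite{kna} Chapters II, IV and V).

\begin{enumerate}[label=(\Alph*),leftmargin=*]
\item \emph{Roots.} Let $\fh$ be a maximal abelian subspace of
$i\fu=i\fk\oplus\fp$. Then $\fh^\C$ is a Cartan subalgebra of $\fg^\C$ and is
$B$-orthogonal to the root spaces. On $\fh$ the roots are real and $B$ is an inner
product. Each element of $\fh$ is \emph{dominant} for some choice of positive
roots, meaning that these roots are nonnegative on it.

\item \emph{Highest weights.} Given $\fh$ and positive roots, let
$\alpha_1,\dots,\alpha_l$ be the simple roots and define
$\omega_1,\dots,\omega_l\in\fh^*$ by
$2B(\omega_j,\alpha_k)/|\alpha_k|^2=\delta_{jk}$. The \emph{fundamental
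representation} $\varphi_j$ is the irreducible representation of $\fg^\C$ with
highest weight $\omega_j$. Its other weights arise from $\omega_j$ by subtracting
positive roots. All choices of $\fh$ and of positive roots are conjugate under
inner automorphisms of $\fg^\C$, so they give the same $\varphi_1,\dots,\varphi_l$
up to isomorphism and numbering.

\item \emph{Unitary trick.} The simply connected group with Lie algebra $\fu$ is
compact. Averaging over it gives an inner product $\langle\cdot,\cdot\rangle$ on
the space of $\varphi_j$, linear in the first variable, for which
$\varphi_j(\fu)$ is skew-hermitian. Thus $\varphi_j(y)$ is hermitian for all
$y\in i\fu$, in particular for $y\in\fp$ and for $y\in\fh$.
\end{enumerate}

For $y\in\fp$ denote the largest eigenvalue of $\varphi_j(y)$ by
\[
\mu_j(y)=\max_{\|v\|=1}\langle\varphi_j(y)v,v\rangle .
\]

\begin{thm}\label{thmEigen}
Let $x,y\in\fp$. Then $y$ lies in $\cO_x$ if and only if $\mu_j(y)\le\mu_j(x)$
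for $j=1,\dots,l$.
\end{thm}

\begin{proof}
(1) \emph{Necessity:} For $u\in\fk$ we have
$\varphi_j(e^{\ad u}x)=e^{\varphi_j(u)}\varphi_j(x)e^{-\varphi_j(u)}$, so $\mu_j$
is $K$-invariant. As a maximum of linear functions it is also convex. Hence
$\mu_j\le\mu_j(x)$ on $\cO_x$.\medskip

\noindent(2) \emph{Separation:} Conversely, assume $\mu_j(y)\le\mu_j(x)$ for all
$j$. Since $\cO_x$ is compact and convex, it is enough to show, for each
$z\in\fp$, that $B(z,y)$ is at most the maximum of $B(z,\cdot)$ on $Kx$. Fix $z$.
By (1) we may replace $x$ by a point of its orbit at which this maximum is
attained. We then have to show $B(z,y)\le B(z,x)$.\medskip

\noindent(3) \emph{Making $x$ and $z$ dominant:} For every $u\in\fk$ the function
$t\mapsto B(z,e^{t\ad u}x)$ is maximal at $t=0$. Its first two derivatives there
are $B(z,[u,x])$ and $B(z,[u,[u,x]])$, so the invariance of $B$ gives
\begin{equation}\label{eqDer}
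B(u,[x,z])=0\qquad\text{and}\qquad B([z,u],[x,u])\ge0 .
\end{equation}
Taking $u=[x,z]$ shows $[x,z]=0$. So we can choose $\fh$ in (A) to contain $x$
and $z$.

Let $\alpha$ be a root with $\alpha(x)\ne0$. As $\alpha(x)$ and $\alpha(z)$ are
real, the real or the imaginary part of a root vector is a nonzero $w\in\fg$ with
$[x,w]=\alpha(x)w$ and $[z,w]=\alpha(z)w$. Write $w=u+p$ with $u\in\fk$ and
$p\in\fp$. Comparing components we get
\[
[x,p]=\alpha(x)u,\qquad [x,u]=\alpha(x)p,\qquad [z,u]=\alpha(z)p .
\]
The first equation forces $p\neq0$. The other two turn the inequality in
\eqref{eqDer} into $\alpha(x)\alpha(z)B(p,p)\ge0$. Thus no root has opposite signs
on $x$ and $z$. If we choose the positive roots so that $x+z$ is dominant, then
both $x$ and $z$ are dominant.\medskip

\noindent(4) \emph{Diagonal entries:} Apply (B) to this choice. Since $x$ is
dominant, no weight of $\varphi_j$ is larger at $x$ than $\omega_j$, so
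$\mu_j(x)=\omega_j(x)$. Since $z$ is dominant,
\[
B(z,\cdot)|_\fh=\sum_j c_j\,\omega_j
\qquad\text{with}\qquad c_j=2\alpha_j(z)/|\alpha_j|^2\ge0 .
\]
Let $v_j$ be a highest weight vector of $\varphi_j$ of norm one. Then
\begin{equation}\label{eqKey}
B(z,w)=\sum_j c_j\,\langle\varphi_j(w)v_j,v_j\rangle
\qquad\text{for all }w\in\fg^\C .
\end{equation}
Indeed, both sides are complex linear in $w$ and agree on $\fh$. If $w$ is a root
vector for $\alpha$, the left side vanishes. So does the right side, because
$\varphi_j(w)v_j$ has weight $\omega_j+\alpha$ and distinct weight spaces are
orthogonal by (C). Now put $w=y$:
\[
B(z,y)\;\le\;\sum_j c_j\,\mu_j(y)\;\le\;\sum_j c_j\,\mu_j(x)
\;=\;\sum_j c_j\,\omega_j(x)\;=\;B(z,x).\qedhere
\]
\end{proof}

A hermitian matrix $A$ has largest eigenvalue at most $c$ exactly when
$cI-A\succeq0$. Writing the $\varphi_j$ in orthonormal bases, we obtain the main
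theorem of \cite{kob}:

\begin{thm}\label{thmMain}
Let $x\in\fp$ and let $\varphi_1,\dots,\varphi_l$ be the fundamental
representations of $\fg^\C$. Then $\cO_x$ is the spectrahedron
\[
\cO_x=\bigl\{y\in\fp:\ \mu_j(x)\,I-\varphi_j(y)\succeq0
\ \text{ for } j=1,\dots,l\bigr\}.
\]
\end{thm}

\begin{exm}
\emph{Schur-Horn orbitopes:} For $\fg=\mathfrak{sl}_n(\R)$ the space $\fp$
consists of the traceless symmetric matrices, and $\varphi_j$ is the $j$-th
exterior power of the natural representation. If $z=\diag(z_1,\dots,z_n)$ with
$z_1\ge\dots\ge z_n$, then $v_j=e_1\wedge\dots\wedge e_j$. Up to a positive
factor, \eqref{eqKey} is summation by parts:
\[
\tr(zy)=\sum_{j=1}^{n-1}(z_j-z_{j+1})(y_{11}+\dots+y_{jj}).
\]
The bound $\langle\varphi_j(y)v_j,v_j\rangle\le\mu_j(y)$ is Ky Fan's inequality,
which says that $y_{11}+\dots+y_{jj}$ is at most the sum of the $j$ largest
eigenvalues of $y$.
\end{exm}


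\section{Fewer inequalities and disconnected groups}\label{secCompl}

The refinement in \cite{ks} is phrased in terms of restricted roots, so we now
recall these (\cite{kna} Sections VI.4 and VI.5). Let $\fa\subseteq\fp$ be maximal
abelian and let $\ft$ be maximal abelian in the centralizer of $\fa$ in $\fk$.
Take $\fh=\fa\oplus i\ft$ and order the roots lexicographically, with $\fa$ first.
The nonzero restrictions of the roots to $\fa$ form a root system in $\fa^*$, and
a positive root restricts to a positive one or to zero. Let
$\beta_1,\dots,\beta_n$ be the simple restricted roots. Every $K$-orbit in $\fp$
meets the cone $C=\{x\in\fa:\beta_1(x)\ge0,\dots,\beta_n(x)\ge0\}$. The elements of
$C$ are dominant, so $\mu_j=\omega_j$ on $C$.

A root that restricts to $\beta_s$ is positive and hence a sum of simple roots.
Since $\beta_s$ is simple, one summand restricts to $\beta_s$ and all others
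restrict to zero. In particular we can choose indices $j(s)$ with
$\alpha_{j(s)}|_\fa=\beta_s$.

\begin{cor}[\cite{ks} Thm.~4.4]
The inequalities with $j=j(1),\dots,j(n)$ in Theorem \ref{thmMain} imply the
others.
\end{cor}

\begin{proof}
Identify $\fh^*$ with $\fh$ and $\fa^*$ with $\fa$ by means of $B$, and let
$\theta$ be the Cartan involution. Then $2\beta_s=\alpha_{j(s)}+\alpha'$, where
$\alpha'=-\theta\alpha_{j(s)}$ is again a root restricting to $\beta_s$. By the
observation above, $\alpha'$ is a sum of simple roots in which no $\alpha_{j(r)}$
with $r\ne s$ occurs. Therefore $\omega_j(\beta_s)\ge0$ for all $j$, while
$\omega_{j(r)}(\beta_s)$ is positive for $r=s$ and zero otherwise.

By $K$-invariance we may assume $x,y\in C$. Write $x-y=\sum_s d_s\beta_s$. The
inequality for $j(s)$ says $\omega_{j(s)}(x-y)\ge0$, that is, $d_s\ge0$. If this
holds for all $s$, then $\omega_j(x-y)\ge0$ for all $j$.
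\end{proof}

For a disconnected group Dadok's theorem applies only to the identity component.
To bridge the gap we borrow a device that R.~Sanyal and J.~Saunderson used for
symmetric matrices (\cite{ss} Section~3). For $c\in\R^l_{\ge0}$ the hermitian
matrix
\[
\Phi_c(y)=\sum_j c_j\;I\otimes\dots\otimes\varphi_j(y)\otimes\dots\otimes I
\]
is linear in $y\in\fp$ and has largest eigenvalue $\sum_j c_j\mu_j(y)$.

\begin{cor}
In a polar representation $V$ of a compact Lie group $H$, connected or not, the
convex hull $Q$ of any orbit is a spectrahedron.
\end{cor}

\begin{proof}
Let $S\subseteq V$ meet all $H$-orbits orthogonally. The action map
$H\times S\to V$ is onto, so by Sard's theorem $V=S+\Lie(H)v$ for some $v\in S$.
Thus $S=(\Lie(H)v)^\perp$. Every orbit of the identity component $H^0$ meets this
space, namely at a point whose inner product with $v$ is maximal. So $H^0$ is
polar. By Dadok's theorem we may assume that $V=\fp\oplus\R^d$ and that the
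$H^0$-orbits are the sets $Kx\times\{e\}$. Then $Q$ is the convex hull of finitely
many sets $Kx_r\times\{e_r\}$ with $x_r\in C$.

Put $\mu=(\mu_1,\dots,\mu_l)$ and consider the polyhedron
\[
R=\conv\{(\mu(x_r),e_r)\}_r-\bigl(\R^l_{\ge0}\times\{0\}\bigr).
\]
We claim that $(y,e)\in Q$ if and only if $(\mu(y),e)\in R$. Necessity holds
because the $\mu_j$ are convex and $K$-invariant. Conversely, suppose that
$(\mu(y),e)\in R$. Since $\mu$ is linear on $C$, there is a convex combination
$(x,e)$ of the points $(x_r,e_r)$ with $\mu(y)\le\mu(x)$ in every coordinate.
Theorem \ref{thmEigen} gives $(y,e)\in\cO_x\times\{e\}\subseteq Q$.

The polyhedron $R$ is defined by finitely many inequalities
$\sum_j c_jm_j\le b(e)$ in the variables $(m,e)$, with $b$ affine. Here all
$c_j\ge0$, because $R$ is stable under decreasing $m_j$. For $m=\mu(y)$ such an
inequality says $b(e)I-\Phi_c(y)\succeq0$.
\end{proof}

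\begin{rem}
Let $z\in C$ and let $c$ be as in step (4). For $y\in C$ and $k\in K$, identity
\eqref{eqKey} gives $B(z,ky)\le\sum_j c_j\mu_j(y)=B(z,y)$. By $K$-invariance,
$\sum_j c_j\mu_j$ is therefore the support function of $\cO_z$ on all of $\fp$. So
the dual set $\{y\in\fp:B(y,\cdot)\le1\text{ on }\cO_z\}$ is the spectrahedron
given by $I-\Phi_c(y)\succeq0$. In \cite{ks} Section~7 the dual is shown to be a
spectrahedron under a rationality assumption on $z$, which is thus unnecessary.
\end{rem}


\end{document}
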